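\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Tr}{\mathrm{T}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\Cr}{\mathrm{Colreg}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{Restated}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Mullineux Involution and Regularization by Sorting]{Mullineux Involution and the Generalized Regularization by Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Yue proved that the Mullineux transpose of a partition equals its two-parameter column regularization, provided that the latter is a partition and all hooks of length divisible by $b$ are shallow. We give a short elementary proof of this theorem for all parameters. After a linear shift of the parts, column regularization is a sorting, and each step of Xu's algorithm for the Mullineux transpose extracts a minimum.
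\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In characteristic $p$, tensoring with the sign representation permutes the simple modules of the symmetric group $\mathcal S_n$, and hence the $p$-regular partitions of $n$. This permutation is the Mullineux involution $\M_p$. Mullineux \cite{Mu} proposed an algorithm for it, which Ford and Kleshchev \cite{FK} proved correct and Xu \cite{Xu} later simplified. These algorithms define a map $\M_b$ for every integer $b\ge2$, but their output is hard to predict from the shape of the input.

For some partitions the answer is found just by sliding boxes along parallel lines, an operation known as column regularization. The first such families are due to Walker \cite{Wa}. Bessenrodt, Olsson and Xu \cite{BOX} characterized the $b$-regular partitions with this property by their hooks, and Fayers \cite{F08} extended the characterization to all partitions. Dimakis and Yue \cite{DY} then let the slope of the lines vary, which gives an operation $\Cr_{a,b}$ with two parameters. For this operation Wang and Yue obtained the following theorem, where $\Tr$ is the transpose and $a_{i,j}$, $l_{i,j}$, $H_{i,j}$ are the arm, leg and hook lengths.

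\begin{Theorem}[Wang--Yue \cite{WY}]\label{main}
Let $a<b$ be positive integers and let $\lambda$ be a partition for which $\lambda^{\Cr_{a,b}}$ is a partition. Assume that
\begin{equation}\label{eq:shallow}
\Bigl(\frac ba-1\Bigr)l_{i,j}<a_{i,j}+1\qquad\text{whenever }(i,j)\in\lambda\text{ and }b\mid H_{i,j}.
\end{equation}
Then $\lambda$ is $b$-regular and $\lambda^{\M_b\Tr}=\lambda^{\Cr_{a,b}}$.
\end{Theorem}

The proof in \cite{WY} covers the $b$-rim by rectangles, determines their shapes through a series of geometric lemmas, introduces a semi-regularization operator, and follows hooks through this operator in three cases. A second route to the theorem is offered by Fayers's description of $\M_b$ through crystal isomorphisms \cite{F22}, which builds on the regularization theorem of Millan Berdasco \cite{MB}.

Here we prove Theorem \ref{main} directly from the definitions. The only outside fact used is the textbook description of hooks by beta-numbers. We give row $i$ the \emph{height} $\lambda_i+(\frac ba-1)(i-1)$ and observe that $\Cr_{a,b}$ sorts the heights within each class of rows modulo $a$. Under \eqref{eq:shallow}, the heights of rows $1,1+a,1+2a,\ldots$ first fall and then rise, and one step of Xu's algorithm takes out the lowest of them. The algorithm is therefore a selection sort. The plan of comparing the two maps one row at a time is that of \cite{BOX,WY}. What we add is the use of sorting, which reduces each part of that plan to a few inequalities.

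Section 2 recalls the definitions and rewrites them in terms of heights and beta-numbers. Section 3 proves Theorem \ref{main}. Section 4, on which nothing else depends, compares the argument with the earlier ones.

\section{Preliminaries}

Fix positive integers $a<b$ and put $\sigma=\frac ba-1$. All congruences are modulo $a$.

A \emph{composition} is a sequence $\lambda=(\lambda_1,\lambda_2,\ldots)$ of nonnegative integers with finite sum $|\lambda|$. We identify it with the set of \emph{boxes} $(i,j)$ with $i\geq1$ and $1\le j\le\lambda_i$, drawn with $i$ increasing southwards and $j$ eastwards. We write $(x)\oplus\lambda$ for $(x,\lambda_1,\lambda_2,\ldots)$. A \emph{partition} is a weakly decreasing composition, and it is \emph{$b$-regular} if no positive part occurs $b$ or more times. For a box $(i,j)$ of a partition $\lambda$, we set $a_{i,j}=\lambda_i-j$, $l_{i,j}=\lambda^{\Tr}_j-i$ and $H_{i,j}=a_{i,j}+l_{i,j}+1$. A partition satisfying \eqref{eq:shallow} is called \emph{shallow}.

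\begin{Definition}
The \emph{beta-numbers} and the \emph{heights} of a composition $\lambda$ are
\[
\beta_i=\beta_i(\lambda)=\lambda_i-i,\qquad h_i=h_i(\lambda)=\lambda_i+\sigma(i-1)\qquad(i\ge1).
\]
For $1\le r\le a$, the sequence $h_r,h_{r+a},h_{r+2a},\ldots$ is the $r$-th \emph{strand} of $\lambda$. Two rows $i<j$ form a \emph{rise}, written $i\nearrow j$, if $i\equiv j$ and $h_i<h_j$.
\end{Definition}

A composition is a partition exactly when $h_{i+1}\le h_i+\sigma$ for all $i$. Moreover,
\begin{equation}\label{eq:hb}
h_{i+ta}-h_i=\beta_{i+ta}-(\beta_i-tb).
\end{equation}
We use the following standard fact \cite[Section 2.7]{JK}. Row $i$ of a partition has a hook of length $H>0$ if and only if $\beta_i-H$ is not a beta-number. This hook is then unique, and its leg length is the number of $m>i$ with $\beta_m>\beta_i-H$.

\begin{Lemma}\label{hooks}
A partition is shallow if and only if, for every rise $i\nearrow j=i+ta$, there is an $m>j$ with $\beta_m=\beta_i-tb$. In particular, in a shallow partition,
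\begin{equation}\label{eq:key}
i\nearrow j\quad\Longrightarrow\quad h_{j+1}>h_i+\sigma.
\end{equation}
\end{Lemma}

\begin{proof}
The inequality in \eqref{eq:shallow} can be written as $b\,l_{i,j}<aH_{i,j}$. So a hook of length $tb$ in row $i$ violates it exactly when its leg length is at least $ta$, that is, when $\beta_{i+ta}>\beta_i-tb$. By \eqref{eq:hb} this means $i\nearrow i+ta$. Thus shallowness says that for every rise $i\nearrow j=i+ta$, the number $\beta_i-tb$ is some $\beta_m$. Here $m>j$ because $\beta_m<\beta_j$. It follows that $\beta_{j+1}\ge\beta_i-tb$, or $\lambda_{j+1}>\lambda_i-t(b-a)$. Adding $\sigma j$ to both sides gives \eqref{eq:key}.
\end{proof}

\subsection{Mullineux Transpose}
We use Xu's algorithm \cite{Xu,BOX}, which is also the definition taken in \cite{WY}.

\begin{Definition}
Let $\lambda$ be a nonempty $b$-regular partition. Its \emph{rim} is the path of boxes $(i,j)\in\lambda$ with $(i+1,j+1)\notin\lambda$, read from northeast to southwest. A \emph{piece} starts at the east end of a row and consists of $b$ consecutive rim boxes, or fewer if the rim runs out. The first piece starts in row $1$, and each further piece starts in the row below the end of the previous one, until the last row has been reached. The pieces form the \emph{$b$-rim}.

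To obtain $\lambda^{\J_b}$, delete the $b$-rim except for its west-most box in each row. If the final piece has fewer than $b$ boxes, delete that box in the last row as well. The \emph{Mullineux transpose} is given by $\emptyset^{\M_b\Tr}=\emptyset$ and
\begin{equation}\label{eq:M}
\lambda^{\M_b\Tr}=\bigl(|\lambda|-|\lambda^{\J_b}|\bigr)\oplus\lambda^{\J_b\M_b\Tr}.
\end{equation}
\end{Definition}

The next lemma restates this in beta-numbers. Abacus versions of the $b$-rim and of $\J_b$ can be found in \cite{F09,Tu}.

\begin{Lemma}\label{Jrule}
Let $s_0=1$, and let $s_{k+1}$ be the least $s$ with $\beta_s\le\beta_{s_k}-b$. Then $\lambda^{\J_b}$ is a partition, and for $s\ge2$,
\[
\lambda^{\J_b}_{s-1}-s=
\begin{cases}
\beta_{s_k}-b&\text{if }s=s_{k+1}\text{ for some }k\geq0,\\
\beta_s&\text{otherwise.}
\end{cases}
\]
\end{Lemma}

\begin{proof}
Let $\lambda$ have $n$ nonzero parts. The content $j-i$ of a box $(i,j)$ drops by one at each step along the rim. In a row $i<n$ it runs from $\beta_i$ to $\beta_{i+1}+1$, ending in column $\lambda_{i+1}$. In row $n$ it runs from $\beta_n$ to $1-n$.

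A piece with $b$ boxes that starts in row $s_k$ ends at content $\beta_{s_k}-b+1$, hence in row $s_{k+1}-1$ and column $\beta_{s_k}-b+s_{k+1}$. It leaves each of its earlier rows $i$ in column $\lambda_{i+1}$. This proves the formula for the rows of that piece, and the next piece, if any, starts in row $s_{k+1}$.

Eventually the piece starting in row $s_k$ has fewer than $b$ boxes, or $s_k=n+1$. Then $\lambda^{\J_b}_{s-1}=\lambda_s$ for all $s>s_k$. The formula says the same: here $\beta_{s_k}-b<-n$, and every integer below $-n$ is a beta-number, so its two cases agree for $s>s_k$.

Finally, the formula gives $\beta_s\le\lambda^{\J_b}_{s-1}-s<\beta_{s-1}$, so $\lambda_s\le\lambda^{\J_b}_{s-1}\le\lambda_{s-1}$ and $\lambda^{\J_b}$ is a partition.
\end{proof}

\subsection{Column Regularization}

\begin{Definition}[\cite{DY,WY}]
A \emph{ladder} consists of all points with positive coordinates of the form $(i+ta,\,j-t(b-a))$, $t\in\mathbb Z$, for fixed integers $i,j$. The \emph{column regularization} $\lambda^{\Cr_{a,b}}$ of a composition $\lambda$ is obtained by moving its boxes on each ladder to the south-most positions of that ladder. A partition $\lambda$ is \emph{$\Cr_{a,b}$-valid} if $\lambda^{\Cr_{a,b}}$ is a partition.
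\end{Definition}

\begin{Lemma}\label{sort}
For every composition $\lambda$, the set $\lambda^{\Cr_{a,b}}$ is the composition whose strands are those of $\lambda$, each sorted into weakly increasing order.
\end{Lemma}

\begin{Example}\label{ex}
Let $a=2$ and $b=6$, so that $\sigma=2$. For $\lambda=(11,9,6,4,1)$ we sort the odd and the even positions separately:
\[
\begin{array}{c|rrrrrrrr}
\lambda_i&11&9&6&4&1&0&0&0\\
h_i&\mathbf{11}&11&\mathbf{10}&10&\mathbf{9}&10&\mathbf{12}&14\\ \hline
\text{sorted}&\mathbf{9}&10&\mathbf{10}&10&\mathbf{11}&11&\mathbf{12}&14\\
\lambda^{\Cr_{2,6}}_i&9&8&6&4&3&1&0&0
\end{array}
\]
\end{Example}

\begin{proof}[Proof of Lemma \ref{sort}]
Fix $1\le r\le a$. The numbers $x_k=h_{r+ka}$ tend to infinity, so they can be sorted as $x'_0\le x'_1\le\cdots$. Consider a ladder whose north-most position is in row $r$, and let $y$ be the constant value of $j+\sigma(i-1)$ on it. It has a position outside $\lambda$ in row $r+ka$ exactly when $x_k<y$. (This inequality already forces the column to be positive.) So it has $N=\#\{k:x_k<y\}$ vacant positions, and after the move these are its first $N$. Its position in row $r+ka$ is then occupied if and only if $k\ge N$, that is, $y\le x'_k$.

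Hence row $i=r+ka$ of $\lambda^{\Cr_{a,b}}$ consists of the $(i,j)$ with $1\le j\le x'_k-\sigma(i-1)$. This bound is an integer, and it is nonnegative because $x'_k\ge\min_{m\ge k}x_m\ge\sigma(i-1)$.
\end{proof}

\section{Selection Sort and Proof of the Main Theorem}

In this section $\lambda$ is a nonempty, shallow, $\Cr_{a,b}$-valid partition, and the symbols $h_i$ and $\beta_i$ without an argument refer to $\lambda$. Note that $\lambda$ is $b$-regular, since otherwise it would have a hook with arm length $0$ and leg length $b-1\ge a$.

Let $q$ be the least row with $q\equiv1$ and $q\nearrow q+a$. It exists because the heights tend to infinity. We first show that the first strand is a valley with its bottom in row $q$.

\begin{Lemma}\label{valley}
We have $i\nearrow i+a$ for all $i\ge q$, and every rise $i\nearrow j$ has $j>q$. In particular,
\begin{equation}\label{eq:valley}
h_1\ge h_{1+a}\ge\cdots\ge h_q<h_{q+a}<h_{q+2a}<\cdots.
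\end{equation}
\end{Lemma}

\begin{proof}
If $i\nearrow i+a$, then $h_{i+a+1}>h_i+\sigma\ge h_{i+1}$ by \eqref{eq:key}, so $i+1\nearrow i+1+a$. This gives the first claim. A rise $i\nearrow j$ with $j\le q$ would force $i'\nearrow i'+a$ for some $i'\le q-a$. By the same propagation $q-a\nearrow q$, contrary to the choice of $q$.
\end{proof}

The next lemma is the one place where validity is needed. It ensures that each piece of the $b$-rim north of row $q$ occupies exactly $a$ rows.

\begin{Lemma}\label{piece}
If $i\equiv1$ and $i<q$, then $\beta_{i+a}\le\beta_i-b<\beta_{i+a-1}$.
\end{Lemma}

\begin{proof}
The first inequality follows from \eqref{eq:hb} and \eqref{eq:valley}. Put $r=i+a-1$ and $y=h_r+\sigma$. Since $y-h_i=\beta_r-(\beta_i-b)-1$, the second inequality says that $y\ge h_i$. Suppose that $y<h_i$.

Let $A$ be the set of positive multiples $j$ of $a$ with $h_j\le h_r$. It contains $r$. Put $n=|A|$ and $\mu=\lambda^{\Cr_{a,b}}$. Lemma \ref{sort} gives $h_{na}(\mu)\le h_r$, and so $h_{na+1}(\mu)\le y$ because $\mu$ is a partition. By Lemma \ref{sort} again, at least $n+1$ terms of the first strand of $\lambda$ are at most $y$. Hence $h_{j+1}\le y$ for some multiple $j\ge0$ of $a$ that is not in $A$.

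Since $h_1\ge h_{1+a}\ge\cdots\ge h_i>y$, we have $j\ge r$. As $j\notin A$, this gives $r\nearrow j$. But then $h_{j+1}>y$ by \eqref{eq:key}, a contradiction.
\end{proof}

The height $h_q$ is a nonnegative integer, so we may form the composition
\[
\nu=(h_q)\oplus\lambda^{\J_b}.
\]
For $s\ge2$, let $s^*=s-a$ if $s\equiv1$ and $s\le q$, and let $s^*=s$ otherwise.

\begin{Proposition}\label{select}
We have $h_s(\nu)=h_{s^*}$ for all $s\ge2$. In other words, the strands of $\nu$ are those of $\lambda$, except that $h_q$ has moved to the front of the first strand.
\end{Proposition}

\begin{Example}
The partition in Example \ref{ex} is shallow, with $q=5$ and $\lambda^{\J_6}=(9,7,4,2)$. Its first strand is $11,10,9,12,\ldots$, and that of $\nu=(9,9,7,4,2)$ is $9,11,10,12,\ldots$. The second strands agree.
\end{Example}

\begin{proof}[Proof of Proposition \ref{select}]
The formula in Lemma \ref{Jrule} computes $\beta_s(\nu)$. By Lemma \ref{piece}, the sequence $s_0,s_1,\ldots$ begins with $1,1+a,\ldots,q$. So for $s=1+a,\ldots,q$ we get $\beta_s(\nu)=\beta_{s-a}-b$, that is, $h_s(\nu)=h_{s-a}$. If $s_k\ge q$, then $s_k\nearrow s_k+a$ by Lemma \ref{valley}. By Lemma \ref{hooks}, $\beta_{s_k}-b$ is then a beta-number, which must be $\beta_{s_{k+1}}$. Thus $\beta_s(\nu)=\beta_s$ for all the remaining $s\ge2$.
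\end{proof}

We can now prove the main theorem, which reads as follows in the language of Section 2.

\begin{Restated}
Every shallow, $\Cr_{a,b}$-valid partition $\lambda$ is $b$-regular and satisfies $\lambda^{\M_b\Tr}=\lambda^{\Cr_{a,b}}$.
\end{Restated}

\begin{proof}
Regularity was noted above. We prove the identity by induction on $|\lambda|$, the empty partition being trivial.

By Proposition \ref{select} and Lemma \ref{sort}, $\lambda$ and $\nu$ have the same column regularization. By \eqref{eq:valley}, $h_1(\nu)=h_q$ is the minimum of its strand, so sorting leaves it in place. The other heights of $\nu$ are $h_s(\nu)=h_{s-1}(\lambda^{\J_b})+\sigma$, and sorting them amounts to sorting the strands of $\lambda^{\J_b}$. Therefore
\begin{equation}\label{eq:C}
\lambda^{\Cr_{a,b}}=(h_q)\oplus\lambda^{\J_b\Cr_{a,b}}.
\end{equation}
The left side is a nonempty partition of size $|\lambda|$. Hence $\lambda^{\J_b}$ is $\Cr_{a,b}$-valid and $|\lambda|-|\lambda^{\J_b}|=h_q>0$.

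Next we show that $\lambda^{\J_b}$ is shallow. The criterion of Lemma \ref{hooks} is unaffected by shifting the row numbers, so we check it on rows $2,3,\ldots$ of $\nu$. Let $i\nearrow j=i+ta$ be a rise of $\nu$ with $i\ge2$. The map $s\mapsto s^*$ preserves each class modulo $a$ and the order within it, so $i^*\nearrow j^*$ is a rise of $\lambda$. Lemma \ref{valley} gives $j^*>q$, and thus $j^*=j$. Write $i^*=i-\varepsilon a$ with $\varepsilon\in\{0,1\}$, so that $\beta_i(\nu)=\beta_{i^*}-\varepsilon b$. Since $\lambda$ is shallow, there is an $m>j$ with
\[
\beta_m=\beta_{i^*}-(t+\varepsilon)b=\beta_i(\nu)-tb.
\]
As $m>q$, we have $\beta_m=\beta_m(\nu)$, so the criterion holds.

By induction $\lambda^{\J_b\M_b\Tr}=\lambda^{\J_b\Cr_{a,b}}$. The right sides of \eqref{eq:M} and \eqref{eq:C} are therefore equal.
\end{proof}

\begin{Remark}
No assumption on $\gcd(a,b)$ was made. Validity, on the other hand, cannot be omitted. For $a=2$ and $b=3$, the partition $(2)$ is shallow and fixed by $\M_3\Tr$, whereas $(2)^{\Cr_{2,3}}=(1,0,1)$.
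\end{Remark}

\section{Rectangles, Crystals and Concluding Remarks}

Lemmas \ref{valley} and \ref{piece} take the place of the analysis of rectangles in \cite[Section 3]{WY}, and Proposition \ref{select} corresponds to the comparison made there between $\J_b$ and semi-regularization. Working with heights makes both the semi-regularization operator and the separate criterion for validity unnecessary. It also removes the case analysis of hooks from the inductive step, because deleting a term from a strand creates no new rise.

Fayers \cite{F22} realizes the inverse of $\M_b\Tr$ as a chain of regularizations indexed by rational slopes, and uses this to reprove the theorem of \cite{F08}. We sketch how the same idea applies to Theorem \ref{main}. The hooks of length $tb$ have leg length less than $ta$ in $\lambda$, and at least $ta$ in $\lambda^{\Cr_{a,b}}$. So the only link of the chain that can move a box is the one belonging to $(a,b)$. This explains the theorem conceptually, but it rests on three substantial results: the existence and uniqueness of generalized regularizations \cite{MB}, the fact that they are crystal isomorphisms \cite{F22}, and the agreement of the crystal and rim descriptions of $\M_b$ \cite{FK,Xu}. The proof in Section 3 uses none of them.

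\end{document}
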